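# Sharp error expansions for rough differential equations driven by fractional Brownian motion with H > 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1/3<H\le 1/2$, Aida and Naganuma proved that the error of four standard schemes with step $h$ is an explicit weighted sum plus a remainder of order $h^{5H-3/2-}$. For smooth coefficients we prove that the remainder has order $h^{4H-1}$, for all $1/4<H\le1/2$. For $H<1/2$ we identify its limit law and show that this order is optimal. We also obtain the error central limit theorem for $1/4<H\le1/3$ and the sharp weak rate $h^{4H-1}$. Under the original regularity assumptions we obtain the remainder order $h^{4H-1-}$.

## 1. Results

### 1.1 Setting

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion with $1/4<H\le1/2$, with its canonical geometric lift, and put $B^0_t=t$. Consider
$$dY_t=\sum_{i=0}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=y_0\in\mathbb R^e,\quad 0\le t\le1 .$$
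Let $\phi_{s,t}$ be the flow. Put $\phi_t=\phi_{0,t}$, $J_t=D\phi_t(y_0)$ and $K_t=D^2\phi_t(y_0)$.

For a word $w=i_1\dots i_r$, let $B^w_{s,t}$ be the iterated integral and let $V_w=V_{i_1}\cdots V_{i_r}\mathrm{id}$. Thus $V_{ij}=DV_j\,V_i$. Repeated indices $i,j$ are summed over $1,\dots,d$, and repeated indices $a,b$ over pairs $ij$. For a path $f$ we write $f_{s,t}=f_t-f_s$.

Let $h=1/n$, $t_k=kh$ and $\varepsilon=h^{2H-1/2}$. A scheme is given by $\hat Y_0=y_0$ and $\hat Y_t=\Psi_{t_k,t}(\hat Y_{t_k})$ for $t_k<t\le t_{k+1}$. With $\bar V=\sum_{i=0}^dV_iB^i_{s,t}$, we consider five schemes.

| Scheme | $\Psi_{s,t}(y)$ |
|---|---|
| Milstein (M) | $y+\bar V(y)+V_{ij}(y)B^{ij}_{s,t}$ |
| Implementable Milstein (IM) | $y+\bar V(y)+\frac12V_{ij}(y)B^i_{s,t}B^j_{s,t}$ |
| First-order Euler (FE) | $y+\bar V(y)+\frac12V_{ii}(y)(t-s)^{2H}$ |
| Crank–Nicolson (CN) | the solution $z$ of $z=y+\frac12(\bar V(y)+\bar V(z))$ |
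| Wong–Zakai (WZ) | the time-one flow $\exp(\bar V)(y)$ |

For CN we set $\Psi_{s,t}=\mathrm{id}$ if $\sum_{i=0}^d|B^i_{s,t}|>(1+\max_{0\le i\le d}\|DV_i\|_\infty)^{-1}$. The convention in [AN] differs only on an event of probability $O(h^m)$ for every $m$, which affects none of our results.

Let $\mathcal P$ be the space of random variables lying in finitely many Wiener chaoses of $(B_v)_{v\in[0,1]}$. It is an algebra containing each $\beta^w:=B^w_{0,1}$. For $\xi\in\mathcal P$, let $\xi_k$ be the same functional of the path $v\mapsto h^{-H}B_{t_k,t_k+hv}$. These sequences are jointly stationary, and their law does not depend on $h$. Put
$$\zeta^{ij}=0\ \ \text{(M)},\qquad \zeta^{ij}=\tfrac12\delta_{ij}-\beta^{ij}\ \ \text{(FE)},\qquad \zeta^{ij}=\tfrac12\beta^i\beta^j-\beta^{ij}\ \ \text{(IM, CN, WZ)}.$$
The weighted sum and remainder of [AN] are
$$I^n_t=h^{2H}\sum_{0\le k<\lfloor nt\rfloor}J_{t_k}^{-1}V_a(Y_{t_k})\zeta^a_k,\qquad R^n_t=\hat Y_t-Y_t-J_tI^n_t .$$

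### 1.2 Previous results

In this list $\kappa>0$ is arbitrary.

* **Remainder.** Aida and Naganuma [AN, Theorem 2.20] bound $\sup_t|R^n_t|$ by $h^{5H-3/2-\kappa}$, in $L^p$ and almost surely. They treat M, IM, FE and CN on dyadic grids, with $H>1/3$, $V_1,\dots,V_d\in C^4_b$ and $V_0\in C^2_b$.
* **Limit laws.** For multidimensional equations with $H>1/3$, the limit of $\varepsilon^{-1}(\hat Y-Y)$ is due to Liu and Tindel [LT1] for FE and to [AN, AN2] for IM and CN. The extension of [AN2] to $H>1/4$ is left open there. For scalar equations, smaller $H$ is treated by Gradinaru and Nourdin [GN] and Ueda [U].
* **Rates for $H>1/4$.** The rate $h^{2H-1/2-\kappa}$ holds for WZ and simplified third-order schemes, almost surely [FR] and in $L^p$ [BFRS]. Huang [Hu] proved it almost surely for IM and CN.
* **Weak rate.** León, Liu and Tindel [LLT] proved the weak rate $h^{4H-1-\kappa}$ for FE, with $H>1/3$ and $C^4_b$ coefficients. They expected the exponent to be optimal.

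### 1.3 New results

**Theorem 1.** *Let $1/4<H\le1/2$ and $V_0,\dots,V_d\in C_b^\infty$. For each of the five schemes, every $p<\infty$ and every $\varphi\in C^3_b$, there is a constant $C$ such that*
$$\Big\|\max_k|R^n_{t_k}|\Big\|_{L^p}\le Ch^{4H-1},\qquad \Big\|\max_k|\hat Y_{t_k}-Y_{t_k}|\Big\|_{L^p}\le Ch^{2H-1/2},\tag{1}$$
$$\max_k|\mathbb E\varphi(\hat Y_{t_k})-\mathbb E\varphi(Y_{t_k})|\le Ch^{4H-1}.\tag{2}$$
*If $H<1/2$, the maxima in (1) can be replaced by suprema over $[0,1]$.*

To state the limit law, let $T_r=\sum_{w\in\{1,\dots,d\}^r}V_w\beta^w$. Put $S_3=S_4=0$ for M, IM and FE. For CN, let $S_r(y)$ be the coefficient of $\lambda^r$ in the solution of $z=y+\frac\lambda2(T_1(y)+T_1(z))$. For WZ, let it be the coefficient of $\lambda^r$ in $\exp(\lambda T_1)(y)$. Define random vector fields
$$L_2=V_a\zeta^a,\qquad L_3=S_3-T_3-DT_1L_2,\qquad L_4=S_4-T_4-DT_1L_3-DT_2L_2.\tag{3}$$

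For centered $\eta,\xi\in\mathcal P$, let $\Gamma(\eta,\xi)=\sum_{k\ge1}\mathbb E[\eta_0\xi_k]$. This series converges absolutely by Lemma 3. With $[V,U]=DU\,V-DV\,U$, put
$$\Gamma^{ab}=\Gamma(\zeta^a,\zeta^b),\qquad \Lambda^{ab}=\mathbb E[\zeta^a\zeta^b],\qquad \mathcal V=\mathbb EL_4+[V_i,\Gamma(\beta^i,L_3)].$$
With the pullback $\phi^*U=(D\phi)^{-1}(U\circ\phi)$, put
$$u^a_t=\phi_t^*V_a,\qquad q^{ab}_t=-\tfrac12(D\phi_t)^{-1}D^2\phi_t[u^a_t,u^b_t].$$

Let $W=(W^a)$ be a Brownian motion independent of $B$ with covariance matrix $\Lambda^{ab}+\Gamma^{ab}+\Gamma^{ba}$. Using Itô integrals conditionally on $B$, define
$$M_t=\int_0^tu^a_s(y_0)\,dW^a_s,$$
$$Q_t=\int_0^tDu^a_s(y_0)M_s\,dW^a_s+\int_0^t\big(\Gamma^{ab}Du^b_s\,u^a_s+\Lambda^{ab}q^{ab}_s+\phi_s^*\mathcal V\big)(y_0)\,ds .$$

**Theorem 2.** *Let $1/4<H<1/2$ and $V_0,\dots,V_d\in C^\infty_b$. In the Skorokhod topology,*
$$\big(B,\ \varepsilon^{-1}(\hat Y-Y),\ \varepsilon^{-2}R^n\big)\Longrightarrow\big(B,\ JM,\ JQ+\tfrac12K[M,M]\big).$$
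*For the Milstein scheme, $h^{1-4H}(\hat Y_t-Y_t)\to J_t\int_0^tJ_s^{-1}\mathcal V(Y_s)\,ds$ in the uniform norm, in every $L^p$.*

*For each scheme there is an equation for which the limit of $\varepsilon^{-2}R^n_1$ is nonzero. Thus the remainder bound in (1) is optimal. The bound (2) is optimal for M, IM and FE.*

The rate also improves without any additional smoothness.

**Theorem 3.** *Let $1/3<H\le1/2$, $V_1,\dots,V_d\in C^4_b$ and $V_0\in C^2_b$. For M, IM, FE and CN, and every $\kappa>0$,*
$$n^{4H-1-\kappa}\sup_{0\le t\le1}|R^n_t|\to0\quad\text{in every }L^p\text{ and almost surely.}$$

Thus the admissible gain over the order $2H-\frac12$ in [AN, Theorem 2.20] rises from $3H-1$ to $2H-\frac12$.

**Method.** We pull the scheme back by the exact flow, as in the Alekseev–Gröbner formula. This removes the rough term and leaves a nonlinear Young equation, in the sense of [CG], with a small driver. We estimate that driver by the discrete sewing method of [LT1, LT2]. The Gaussian input is a cumulant bound in the spirit of [BM].

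## 2. Flows and local errors

Until Section 8, the coefficients are in $C_b^\infty$.

For random elements of a normed space, $f=\mathcal O(x)$ means that the norm of $f$ has $L^p$ norm at most $C_px$ for every $p<\infty$, uniformly in $h$ and in time parameters. For random functions on $\mathbb R^e$, we require this in every $C^r_b$ norm unless another norm is named. Such bounds can be multiplied, differentiated, and composed on the right with maps $g$ satisfying $Dg=\mathcal O(1)$.

For grid points $s<t$, the symbol $\sum_{[s,t)}$ denotes the sum over $s\le t_k<t$. We use two standard tools.

**(S) Discrete sewing** [LT1, Lemma 2.5]. Put $\delta\Xi_{s,v,t}=\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}$. If $\|\delta\Xi_{s,v,t}\|\le x|t-s|^\gamma$ on the grid, with $\gamma>1$, then
$$\Big\|\sum_{[s,t)}\Xi_{t_k,t_{k+1}}-\Xi_{s,t}\Big\|\le C_\gamma x|t-s|^\gamma .$$
This holds in any normed space, in particular in $L^p$.

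**(K) Kolmogorov's criterion.** Suppose a grid process satisfies $X_0=0$ and $X_{s,t}=\mathcal O(|t-s|^{1/2})$. For $0<\nu<1/2$, its $(\frac12-\nu)$-Hölder norm is $\mathcal O(1)$. Hence $\max|X|=\mathcal O(1)$, and its $(\frac12+\nu)$-Hölder norm on the grid is $\mathcal O(h^{-2\nu})$.

Fix $p_0\in(1/H,4)$. Let $\omega_{s,t}$ be the homogeneous $p_0$-variation norm on $[s,t]$ of the lift of $(B^0,B)$. By scaling, $\omega_{s,t}=\mathcal O(|t-s|^H)$. We use the following facts from rough path theory.

* **(F1)** [FV, Proposition 11.11]. If $\omega_{s,t}\le c$, every derivative of order $r\ge1$ of $\phi_{s,t}^{\pm1}$ is bounded by a constant depending only on $r,c,p_0$ and the vector fields.
* **(F2)** [FV, Corollary 10.15]. For $m\ge3$, we have $\|\phi_{s,t}-\mathrm{id}-\sum_{1\le|w|\le m}V_wB^w_{s,t}\|_\infty\le C\omega_{s,t}^{m+1}$. Here words have letters in $\{0,\dots,d\}$.
* **(F3)** [CLL]. One can cut $[0,1]$ into $\mathcal N$ random intervals on each of which the lift of $B$ has $p_0$-variation norm at most $1$, with $\mathbb E\exp(c\mathcal N)<\infty$ for every $c$.

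Facts (F1) and (F2) hold for any geometric driver. Adjoining finitely many continuous paths of total variation at most $1$, such as time, keeps the norms in (F3) bounded by a constant [FV, §9.4].

**Lemma 1.** *For $r\ge1$ and $m\ge0$,*
$$\sup_{s\le t}\|D^r\phi_{s,t}^{\pm1}\|_\infty\le C_r^{\mathcal N},\tag{4}$$
$$\sup_{v\in[s,t]}\Big\|\phi_{s,v}-\mathrm{id}-\sum_{1\le|w|\le m}V_wB^w_{s,v}\Big\|_{C^r_b}=\mathcal O(|t-s|^{(m+1)H}).\tag{5}$$
*Moreover $q^{ab}_{s,t}=\mathcal O(|t-s|^H)$, and for $U\in C_b^\infty$,*
$$\phi_t^*U-\phi_s^*U=\phi_s^*[V_i,U]\,B^i_{s,t}+\mathcal O(|t-s|^{2H}).\tag{6}$$

*Proof.* Consider a map whose derivatives of orders $1,\dots,r$ are bounded by a constant. Right composition with it multiplies the seminorm $\max_{1\le j\le r}\|D^j\cdot\|_\infty$ by at most a constant. So (F1) and (F3) give (4).

On $\{\omega_{s,t}\le1\}$, apply (F2) to the equation for $(\phi,D\phi,\dots,D^r\phi)$. By (F1) the derivatives stay in a fixed bounded set, so the coefficients of this equation can be truncated. Its Euler expansion is the differentiated Euler expansion of $\phi$. This gives (5) on that event for $m\ge3$, and hence for all $m$, since $|B^w_{s,t}|\le C\omega_{s,t}^{|w|}$.

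The complementary event has probability $O(|t-s|^l)$ for every $l$. On it we use (4) and $\|\phi_{s,v}-\mathrm{id}\|_\infty\le C\mathcal N$. This proves (5).

By (5), $\phi_t-\phi_s=(\phi_{s,t}-\mathrm{id})\circ\phi_s=\mathcal O(|t-s|^H)$, which gives the claim on $q$. Also $\phi_{s,t}^*U=U+[V_i,U]B^i_{s,t}+\mathcal O(|t-s|^{2H})$. Applying $\phi_s^*$ gives (6). ∎

Define the pulled-back scheme $Z_{t_k}=\phi_{t_k}^{-1}(\hat Y_{t_k})$. It satisfies
$$Z_{t_{k+1}}=Z_{t_k}+F_k(Z_{t_k}),\qquad F_k=\phi_{t_{k+1}}^{-1}\circ\Psi_{t_k,t_{k+1}}\circ\phi_{t_k}-\mathrm{id}.$$

Let $T_*=V_{0i}\beta^{0i}+V_{i0}\beta^{i0}$. Let $S_*=\frac12(V_{0i}+V_{i0})\beta^i$ for CN and WZ, and $S_*=0$ otherwise. Put $L_*=S_*-T_*$.

Each of $L_2,L_3,L_4,L_*$ is a finite sum of terms $U\xi$ with $U\in C^\infty_b$ and $\xi\in\mathcal P$. An additional subscript $k$ means that each $\xi$ is replaced by $\xi_k$. Under $B\mapsto-B$, the fields $L_3$ and $L_*$ are odd, hence centered. The variables $\zeta^a$ are centered and even.

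**Lemma 2.** *With $\theta=\min(5H,1+2H)$,*
$$F_k=\phi_{t_k}^*\big(h^{2H}L_{2,k}+h^{3H}L_{3,k}+h^{4H}L_{4,k}+h^{1+H}L_{*,k}\big)+h^{4H}q^{ab}_{t_k}\zeta^a_k\zeta^b_k+\mathcal O(h^\theta).$$

*Proof.* Write $\phi,\Psi$ for the maps over $[t_k,t_{k+1}]$, and suppress the subscript $k$ on the fields. By (5),
$$\phi=\mathrm{id}+hV_0+\sum_{r=1}^4h^{rH}T_r+h^{1+H}T_*+\mathcal O(h^\theta).$$
The same expansion holds for $\Psi$ with $S$ in place of $T$, where $S_1=T_1$ and $S_2=T_2+L_2$. For M, IM and FE it is exact. For CN and WZ it is Taylor's formula in the increment of $(B^0,B)$, using the implicit function theorem for CN. The CN cutoff event is negligible.

Let $L$ be the field in parentheses in the statement. Since
$$D\phi=\mathrm{Id}+h^HDT_1+h^{2H}DT_2+\mathcal O(h^{\theta-2H}),$$
the definitions (3) give $D\phi\,L=\Psi-\phi+\mathcal O(h^\theta)$.

We have $\Psi-\phi=\mathcal O(h^{2H})$. Also $D^2(\phi^{-1})=\mathcal O(h^H)$, because $\phi^{-1}-\mathrm{id}=-(\phi-\mathrm{id})\circ\phi^{-1}$. Taylor's formula therefore gives
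$$\phi^{-1}\circ\Psi=\mathrm{id}+L+\mathcal O(h^\theta).$$
Conjugate by $\phi_{t_k}$ and expand $\phi_{t_k}^{-1}$ to second order. The identity
$$D^2(\phi_t^{-1})(\phi_t)[D\phi_t\,x,D\phi_t\,x']=-(D\phi_t)^{-1}D^2\phi_t[x,x']$$
identifies the quadratic term. ∎

## 3. Gaussian estimates

**Lemma 3.** *For $\xi^1,\dots,\xi^r\in\mathcal P$ with $r\ge2$, the joint cumulants satisfy*
$$\sup_{k_1}\sum_{k_2,\dots,k_r}\big|\mathrm{cum}(\xi^1_{k_1},\dots,\xi^r_{k_r})\big|<\infty .$$
*Also $|\mathrm{Cov}(\xi^1_j,\xi^2_k)|\le C\rho(|j-k|)$, where $\rho(k)\le C(1+k)^{2H-2}$ if $H<1/2$, and $\rho(k)=\mathbf 1_{k=0}$ if $H=1/2$.*

*Proof.* For $H=1/2$ this follows from independence. Let $H<1/2$ and take $h=1$. Let $\mathfrak H_k$ be the Gaussian space spanned by the increments of $B$ within $[k,k+1]$. Let $\rho(k)$ be the norm of the orthogonal projection from $\mathfrak H_0$ to $\mathfrak H_k$. Such angles are studied in [NS]. We prove the bound we need, for which it suffices to treat $d=1$.

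Let $f=\sum_lf_l\mathbf 1_{I_l}$ be a step function on a partition of $[0,1]$ into intervals. Put $c_{lm}=\mathbb E[B_{I_l}B_{I_m}]$, where $B_I$ is the increment over $I$. For $l\ne m$ we have $c_{lm}\le0$. Using $f_lf_m\le(f_l^2+f_m^2)/2$, we get
$$\mathbb E\Big(\int f\,dB\Big)^2\ge\sum_lf_l^2\,\mathbb E[B_{I_l}B_1]=H\int_0^1f(v)^2\big(v^{2H-1}+(1-v)^{2H-1}\big)dv\ge2H\|f\|_{L^2}^2 .$$
If $g$ is a step function on $[k,k+1]$ with $k\ge2$, then
$$\mathbb E\Big[\int f\,dB\int g\,dB\Big]=H(2H-1)\iint f(v)g(v')|v-v'|^{2H-2}\,dv\,dv'.$$
Hence $\rho(k)\le C(1+k)^{2H-2}$, which is summable.

By multilinearity, assume that each $\xi^l_{k_l}$ is a multiple Wiener integral of positive order, with kernel in a tensor power of $\mathfrak H_{k_l}$. The diagram formula [PT, Chapter 7] writes the cumulant as a finite sum of complete contractions of the kernels. These run along connected multigraphs on $\{1,\dots,r\}$ without loops.

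For each edge $\{l,m\}$, project the corresponding slot of the $l$-th kernel onto $\mathfrak H_{k_m}$. This leaves the contraction unchanged and gains a factor $\rho(|k_l-k_m|)$ in norm. By repeated Cauchy–Schwarz, a complete contraction without loops is at most the product of the norms. So each diagram is bounded by $C\prod_{\text{edges}}\rho(|k_l-k_m|)$. Since $\rho\le1$, we may keep only a spanning tree and then sum over its leaves successively. ∎

**Lemma 4.** *Let $\eta,\xi\in\mathcal P$ be centered. Split $\{0,\dots,N-1\}$ into consecutive blocks of length at most $\ell$. Let $\Theta_k$ be the sum of the $\eta_j$ with $j<k$ in the block of $k$. Then*
$$\mathrm{Var}\sum_k\Theta_k\xi_k\le CN\ell,\qquad\text{and}\qquad \mathrm{Var}\sum_k\Theta_k\xi_k\le CN\ell^{2H}\ \text{ if }\eta=\beta^i .$$
*For a single block, $\mathbb E\sum_k\Theta_k\xi_k=N\Gamma(\eta,\xi)+O(N^{2H})$.*

*Proof.* The variance equals
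$$\sum_{k,l}\Big(\mathbb E[\Theta_k\Theta_l]\,\mathbb E[\xi_k\xi_l]+\mathbb E[\Theta_k\xi_l]\,\mathbb E[\Theta_l\xi_k]+\mathrm{cum}(\Theta_k,\xi_k,\Theta_l,\xi_l)\Big).$$
By Lemma 3, the first part is at most $CN\max_k\mathbb E\Theta_k^2$. Here $\mathbb E\Theta_k^2\le C\ell$ in general, and $\mathbb E\Theta_k^2\le\ell^{2H}$ if $\eta=\beta^i$. The third part is at most $CN$.

In the second part we may assume $k\le l$ by symmetry. We have $|\mathbb E[\Theta_l\xi_k]|\le C$ and
$$\sum_{l\ge k}|\mathbb E[\Theta_k\xi_l]|\le C\sum_{j=1}^\ell\sum_{r\ge j}\rho(r)\le C\ell^{2H}.$$
This proves the variance bounds. For a single block, the mean differs from $N\Gamma(\eta,\xi)$ by at most $C\sum_{r\ge1}\min(r,N)\rho(r)\le CN^{2H}$. ∎

For centered $\xi\in\mathcal P$ and grid points $s<t$, put $N=(t-s)/h$ and
$$X_{s,t}=\sum_{[s,t)}\xi_k,\qquad X^i_{s,t}=\sum_{[s,t)}\big(B^i_{s,t_k}\xi_k-h^H\Gamma(\beta^i,\xi)\big).$$
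Lemmas 3 and 4, hypercontractivity, and the inequality $2H\le\frac12+H$ give, for centered $\eta\in\mathcal P$,
$$X_{s,t}=\mathcal O(N^{1/2}),\qquad X^i_{s,t}=\mathcal O(N^{1/2}|t-s|^H),\qquad \sum_{s\le t_j<t_k<t}\eta_j\xi_k=\mathcal O(N).\tag{7}$$

Call a process $f$ with values in a normed space *$\alpha$-regular* if $f_t=\mathcal O(1)$ and $f_{s,t}=\mathcal O(|t-s|^\alpha)$.

**Lemma 5.** *Let $1/4<\alpha\le H$, let $f$ be $\alpha$-regular, and let $\xi\in\mathcal P$ be centered.*

*(a) For $1-\alpha<\lambda\le1$, we have $\sum_{[s,t)}f_{t_k}\xi_k=\mathcal O(N^\lambda)$.*

*(b) Suppose also that $f_{s,t}=f^i_sB^i_{s,t}+\mathcal O(|t-s|^{2\alpha})$, with each $f^i$ $\alpha$-regular. Then*
$$\sum_{[s,t)}\big(f_{t_k}\xi_k-h^H\Gamma(\beta^i,\xi)f^i_{t_k}\big)=f_sX_{s,t}+f^i_sX^i_{s,t}+\mathcal O(N^{1/2}|t-s|^{2\alpha}).$$
*In particular, this sum is $\mathcal O(N^{1/2})$.*

*Proof.* (a) For $\Xi_{s,t}=f_sX_{s,t}$ we have $\delta\Xi_{s,v,t}=-f_{s,v}X_{v,t}=\mathcal O(h^{-\lambda}|t-s|^{\lambda+\alpha})$, since $\lambda\ge1/2$. Apply (S).

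(b) Let $\Xi_{s,t}=f_sX_{s,t}+f^i_sX^i_{s,t}$. Then $\Xi_{t_k,t_{k+1}}$ is the $k$-th summand. Since $\delta X^i_{s,v,t}=B^i_{s,v}X_{v,t}$,
$$\delta\Xi_{s,v,t}=-(f_{s,v}-f^i_sB^i_{s,v})X_{v,t}-f^i_{s,v}X^i_{v,t}=\mathcal O(h^{-1/2}|t-s|^{1/2+2\alpha}).$$
As $\frac12+2\alpha>1$, (S) applies. ∎

## 4. The second-order expansion and proof of (1)

### 4.1 The driver

Write $A_{s,t}=\sum_{[s,t)}F_k$, and define $\Delta$ by
$$A_{s,t}=\varepsilon\,\mathcal U_{s,t}+\varepsilon^2\Delta_{s,t},\qquad \mathcal U_{s,t}=h^{1/2}\sum_{[s,t)}u^a_{t_k}\zeta^a_k .$$
Parity gives $\Gamma(\beta^i,\zeta^a)=0$. Hence $\mathcal U_{s,t}=\mathcal O(|t-s|^{1/2})$ by (6) and Lemma 5(b).

With $\kappa_0=\min(H/2,\frac12-H)\ge0$, we claim that
$$\Delta_{s,t}=\int_s^t(\phi_v^*\mathcal V+\Lambda^{ab}q^{ab}_v)\,dv+\mathcal O(h^{\kappa_0}|t-s|^{1/2}).\tag{8}$$
Divide the remaining terms of Lemma 2 by $\varepsilon^2=h^{4H-1}$ and sum. Lemma 5(b) and (6) give
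$$h^{1-H}\sum_{[s,t)}\phi_{t_k}^*L_{3,k}=h\sum_{[s,t)}\phi_{t_k}^*[V_i,\Gamma(\beta^i,L_3)]+\mathcal O(h^{1/2-H}|t-s|^{1/2}).$$
The same estimate applies to $L_*$, which carries the extra factor $h^{1-2H}$. It therefore contributes $\mathcal O(h^{1-2H}|t-s|^{1/2})$.

Lemma 5(a) with $\lambda=1-H/2$ gives
$$h\sum_{[s,t)}\big(\phi_{t_k}^*L_{4,k}+q^{ab}_{t_k}\zeta^a_k\zeta^b_k\big)=h\sum_{[s,t)}\big(\phi_{t_k}^*\mathbb EL_4+\Lambda^{ab}q^{ab}_{t_k}\big)+\mathcal O(h^{H/2}|t-s|^{1/2}).$$
The remainders in Lemma 2 contribute $\mathcal O(h^{\theta-4H}|t-s|)$, where $\theta-4H=\min(H,1-2H)$. Replacing the Riemann sums by integrals costs $\mathcal O(h^H|t-s|)$. This proves (8). In particular,
$$\Delta_{s,t}=\mathcal O(|t-s|^{1/2}),\qquad A_{s,t}=\mathcal O(\varepsilon|t-s|^{1/2}).\tag{9}$$

### 4.2 The quadratic term

Define the grid processes
$$M^n_t=\mathcal U_{0,t}(y_0)=\varepsilon^{-1}I^n_t,\qquad G^n_t=D\mathcal U_{0,t}(y_0),\qquad P^n_t=\sum_{[0,t)}G^n_{t_k,t_{k+1}}M^n_{t_k}.$$
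Also put
$$W^{n,a}_t=h^{1/2}\sum_{[0,t)}\zeta^a_k,\qquad \mathbb W^{n,ab}_{s,t}=\sum_{[s,t)}W^{n,a}_{s,t_k}W^{n,b}_{t_k,t_{k+1}},\qquad g^{ab}_t=(Du^b_t\,u^a_t)(y_0).$$
By (7), $\mathbb W^n_{s,t}=\mathcal O(|t-s|)$. By (7) and Lemma 5(b),
$$(M^n_{s,t},G^n_{s,t})=\big(u^a_s(y_0),Du^a_s(y_0)\big)W^{n,a}_{s,t}+\mathcal O(|t-s|^{1/2+H}).$$
Hence $\Xi_{s,t}=G^n_{s,t}M^n_s+g^{ab}_s\mathbb W^{n,ab}_{s,t}$ satisfies
$$\delta\Xi_{s,v,t}=-G^n_{v,t}M^n_{s,v}+g^{ab}_sW^{n,a}_{s,v}W^{n,b}_{v,t}-g^{ab}_{s,v}\mathbb W^{n,ab}_{v,t}=\mathcal O(|t-s|^{1+H}).$$
Since $\Xi_{t_k,t_{k+1}}=P^n_{t_k,t_{k+1}}$, (S) gives
$$P^n_{s,t}=G^n_{s,t}M^n_s+g^{ab}_s\mathbb W^{n,ab}_{s,t}+\mathcal O(|t-s|^{1+H}).\tag{10}$$
In particular $P^n_{s,t}=\mathcal O(|t-s|^{1/2})$. Put $Q^n_t=P^n_t+\Delta_{0,t}(y_0)$. By (K),
$$\max|M^n|+\max|Q^n|=\mathcal O(1).\tag{11}$$

### 4.3 A deterministic lemma

Let $\|\cdot\|_{\rm Lip}$ be the supremum norm plus the Lipschitz constant.

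**Lemma 6.** *For $1/2<\gamma\le1$ there are $c,C>0$, independent of $h$, with the following property. Let $A_{s,t}:\mathbb R^e\to\mathbb R^e$ be additive over grid intervals. Let $Z_0=y_0$ and $Z_{t_{k+1}}=Z_{t_k}+A_{t_k,t_{k+1}}(Z_{t_k})$. Put $E_t=Z_t-y_0-A_{0,t}(y_0)$.*

*If $\|A_{s,t}\|_{\rm Lip}\le\mu|t-s|^\gamma$ with $\mu\le c$, then $|E_{s,t}|\le C\mu^2|t-s|^\gamma$. If also $\|D^2A_{s,t}\|_\infty\le\mu|t-s|^\gamma$, then*
$$\Big|E_t-\sum_{[0,t)}DA_{t_k,t_{k+1}}(y_0)A_{0,t_k}(y_0)\Big|\le C\mu^3 .$$

*Proof.* Let $z<\infty$ be the $\gamma$-Hölder seminorm of $Z$ on the grid. Applying (S) to $A_{s,t}(Z_s)$ gives
$$|Z_{s,t}-A_{s,t}(Z_s)|\le C\mu z|t-s|^{2\gamma}.$$
So $z\le\mu+C\mu z$, and $z\le2\mu$ if $c$ is small. The first claim follows, since $|A_{s,t}(Z_s)-A_{s,t}(y_0)|\le2\mu^2|t-s|^\gamma$.

For the second claim, put $\tilde A_{s,t}(x)=A_{s,t}(x)-A_{s,t}(y_0)-DA_{s,t}(y_0)(x-y_0)$. On the ball $|x-y_0|\le2\mu$,
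$$|\tilde A_{s,t}|\le C\mu^3|t-s|^\gamma,\qquad |D\tilde A_{s,t}|\le C\mu^2|t-s|^\gamma.$$
The quantity to be bounded is $\sum_{[0,t)}\Xi_{t_k,t_{k+1}}$, where $\Xi_{s,t}=\tilde A_{s,t}(Z_s)+DA_{s,t}(y_0)E_s$. We have $\Xi_{0,t}=0$ and
$$|\delta\Xi_{s,v,t}|=|\tilde A_{v,t}(Z_s)-\tilde A_{v,t}(Z_v)-DA_{v,t}(y_0)E_{s,v}|\le C\mu^3|t-s|^{2\gamma}.$$
Apply (S). ∎

### 4.4 Conclusion

Take $\nu=(2H-\frac12)/8$, so that $h^{-2\nu}=\varepsilon^{-1/4}$, and let $\gamma=\frac12+\nu$. By (9) and (K), the two Hölder bounds in Lemma 6 hold with a random $\mu=\mathcal O(\varepsilon^{3/4})$.

The event $\{\mu>c\}$ has probability $O(h^m)$ for every $m$. On it, the quantities in Lemma 6 are at most $Cn(1+\mu)^2$, so this event is negligible.

The $\gamma$-Hölder norms of $\mathcal U$ and $\Delta$ are $\mathcal O(\varepsilon^{-1/4})$. Applying (S) to the terms containing $\Delta$ therefore gives, uniformly on the grid,
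$$\sum_{[0,t)}DA_{t_k,t_{k+1}}(y_0)A_{0,t_k}(y_0)=\varepsilon^2P^n_t+\mathcal O(\varepsilon^{5/2}).$$
Lemma 6 now yields $\max|Z-y_0-\varepsilon M^n-\varepsilon^2Q^n|=\mathcal O(\varepsilon^{9/4})$.

Expand $\hat Y_t=\phi_t(Z_t)$ around $y_0$, using (4) and (11). We obtain
$$\max_{t\in\{t_0,\dots,t_n\}}\Big|R^n_t-\varepsilon^2\big(J_tQ^n_t+\tfrac12K_t[M^n_t,M^n_t]\big)\Big|=\mathcal O(\varepsilon^{9/4}).\tag{12}$$
Together with (11), this proves (1).

For $s=t_k\le t<t_{k+1}$, the definitions give
$$|R^n_t-R^n_s|\le\|\Psi_{s,t}-\phi_{s,t}\|_\infty+\|D\phi_{s,t}-\mathrm{Id}\|_\infty\big(|\hat Y_s-Y_s|+|J_sI^n_s|\big).\tag{13}$$
Every scheme satisfies $\|\Psi_{s,t}-\mathrm{id}-V_iB^i_{s,t}\|_\infty\le C(\omega_{s,t}^2+|t-s|^{2H})$. By (5), the supremum of (13) over one cell is $\mathcal O(h^{2H}+h^H\varepsilon)$. All moments are available, so the maximum over the $n$ cells costs at most $h^{-\kappa}$ for any $\kappa>0$. Thus
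$$\sup_t|R^n_t-R^n_{\lfloor nt\rfloor/n}|=\mathcal O(\varepsilon^2h^{1/2-H-\kappa}).\tag{14}$$
This extends (1) to $[0,1]$ when $H<1/2$. ∎

## 5. Proof of the weak bound (2)

Let $t$ be a grid point. By (1) and Taylor's formula,
$$\mathbb E\varphi(\hat Y_t)-\mathbb E\varphi(Y_t)=\sum_{[0,t)}\mathbb E[\chi^a_k\,h^{2H}\zeta^a_k]+O(\varepsilon^2),$$
where $\chi^a_k=D\varphi(Y_t)D\phi_{t_k,t}(Y_{t_k})V_a(Y_{t_k})$.

Each $h^{2H}\zeta^a_k$ is centered and, up to a constant, is a linear combination of the $B^{ij}_{t_k,t_{k+1}}$. It therefore suffices to show, uniformly for $\chi=\chi^a_k$, that
$$|\mathrm{Cov}(\chi,B^{ij}_{t_k,t_{k+1}})|\le Ch^{4H}.\tag{15}$$

For $I=[s,s']$, the function $v\mapsto\mathbb E[B^1_IB^1_v]$ equals $\frac12(|v-s|^{2H}-|v-s'|^{2H})$ plus a constant. It is monotone on $I$ and on either side of $I$, and its total variation is at most $2|I|^{2H}$. A bound of this kind is also used in [AN2].

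For intervals $I,I'\subset[0,1]$, put $g_1=B^i_I/(2|I|^{2H})$ and $g_2=B^j_{I'}/(2|I'|^{2H})$. The paths $\ell_r(v)=\mathbb E[g_rB_v]$ then have total variation at most $1$. The Cameron–Martin formula gives
$$\mathrm{Cov}(\chi,g_1g_2)=\partial_{z_1}\partial_{z_2}\big|_{z=0}\,\mathbb E\,\chi(B+z_1\ell_1+z_2\ell_2).$$

Almost surely, the lift of the shifted path is the translation of the lift [FV, Lemma 15.58]. Regard $z_1,z_2$ as additional constant state variables, with coefficients truncated outside $|z|\le1$. Regard $\ell_1,\ell_2$ as additional drivers. The proof of (4) applies to this enlarged equation. It bounds the first two $z$-derivatives of $\chi$ by $C^{\mathcal N}$ for $|z|\le1$. Hence
$$|\mathrm{Cov}(\chi,B^i_IB^j_{I'})|\le C|I|^{2H}|I'|^{2H}.$$

Let $\mathcal D_m$ be the partition of $I_0=[t_k,t_{k+1}]$ into $2^m$ equal intervals, and let $I^\pm$ be the two halves of $I$. The $L^2$ convergence of the lifted piecewise linear approximations gives
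$$B^{ij}_{I_0}=\tfrac12B^i_{I_0}B^j_{I_0}+\tfrac12\sum_{m\ge0}\sum_{I\in\mathcal D_m}\big(B^i_{I^-}B^j_{I^+}-B^j_{I^-}B^i_{I^+}\big).$$
So the left side of (15) is at most $Ch^{4H}\sum_{m\ge0}2^{m(1-4H)}\le C'h^{4H}$. This completes the proof of Theorem 1. ∎

## 6. Proof of the convergence in Theorem 2

Let $H<1/2$. Extend grid processes to $[0,1]$ by rounding time arguments down.

All convergences below are joint with $B$ and with one another. They are then also joint with any fixed $B$-measurable random element, as one sees by approximating measurable functions of $B$ by continuous ones.

We repeatedly use the approximation theorem [Bi, Theorem 3.2]. It says that $X_n\Rightarrow X$ provided that:

* $X_{n,m}\Rightarrow X_{\infty,m}$ as $n\to\infty$, for each $m$;
* $X_{\infty,m}\Rightarrow X$ as $m\to\infty$;
* $\lim_m\limsup_n\|X_n-X_{n,m}\|_{L^2}=0$.

Steps 1–4 concern finite-dimensional distributions.

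**Step 1: $W^n\Rightarrow W$.** By Lemma 3, a joint cumulant of $r\ge1$ values of $W^n$ and $l$ grid values of $B$ is $O(h^{r/2+lH-1})$. Since $H>1/4$, this tends to zero unless $(r,l)$ is $(1,0)$, $(1,1)$ or $(2,0)$.

The first two cases vanish by centering and parity. In the third, summability gives
$$\mathbb E[W^{n,a}_sW^{n,b}_t]\to(\Lambda^{ab}+\Gamma^{ab}+\Gamma^{ba})\min(s,t).$$
The method of moments proves the claim, including independence from $B$.

**Step 2: iterated sums.** Let $\tilde W^{n,ia}_{s,t}=\sum_{[s,t)}B^i_{s,t_k}W^{n,a}_{t_k,t_{k+1}}$. We claim that
$$\tilde W^{n,ia}_{s,t}\Rightarrow\int_s^tB^i_{s,v}\,dW^a_v,\qquad \mathbb W^{n,ab}_{s,t}\Rightarrow\int_s^tW^a_{s,v}\,dW^b_v+\Gamma^{ab}(t-s).$$
Divide $[s,t]$ into $m\le n$ equal parts, with endpoints $s_l$ rounded down to the grid. Then
$$\tilde W^{n,ia}_{s,t}=\sum_lB^i_{s_0,s_l}W^{n,a}_{s_l,s_{l+1}}+\sum_l\tilde W^{n,ia}_{s_l,s_{l+1}},$$
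$$\mathbb W^{n,ab}_{s,t}=\sum_lW^{n,a}_{s_0,s_l}W^{n,b}_{s_l,s_{l+1}}+\sum_l\mathbb W^{n,ab}_{s_l,s_{l+1}}.$$
By Step 1, the first sums converge to Riemann sums for the stated integrals. By Lemma 4, the second sums have variances $O(m^{-2H})$ and $O(m^{-1})$ respectively. The former has mean zero by parity. The mean of the latter is $\Gamma^{ab}(t-s)+O(mh^{1-2H})$. Let $n\to\infty$ and then $m\to\infty$.

**Step 3: weighted sums.** Let $f^a=(u^a(y_0),Du^a(y_0))$. Let $f^{a,i}$ be the coefficient of $B^i_{s,t}$ in its expansion given by (6). Partition $[0,t]$ as in Step 2. Lemma 5(b) gives
$$(M^n_t,G^n_t)=\sum_l\big(f^a_{s_l}W^{n,a}_{s_l,s_{l+1}}+f^{a,i}_{s_l}\tilde W^{n,ia}_{s_l,s_{l+1}}\big)+\mathcal O(m^{1/2-2H}).$$
As $n\to\infty$, the sum converges in law to
$$\sum_l\int_{s_l}^{s_{l+1}}(f^a_{s_l}+f^{a,i}_{s_l}B^i_{s_l,v})\,dW^a_v .$$
As $m\to\infty$, this tends in $L^2$ to $\int_0^tf^a\,dW^a$. Thus $(M^n,G^n)\Rightarrow(M,G)$, where $G=\int Du^a(y_0)\,dW^a$.

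**Step 4: the quadratic term.** By (10),
$$P^n_t=\sum_l\big(G^n_{s_l,s_{l+1}}M^n_{s_l}+g^{ab}_{s_l}\mathbb W^{n,ab}_{s_l,s_{l+1}}\big)+\mathcal O(m^{-H}).$$
Let $n\to\infty$, using Steps 2 and 3. The resulting term $\sum_lg^{ab}_{s_l}\int_{s_l}^{s_{l+1}}W^a_{s_l,v}\,dW^b_v$ has $L^2$ norm $O(m^{-1/2})$. Letting $m\to\infty$ gives
$$P^n_t\Rightarrow\int_0^tDu^a_s(y_0)M_s\,dW^a_s+\Gamma^{ab}\int_0^tg^{ab}_s\,ds .$$

**Step 5: conclusion.** The increments of $M^n$ and $P^n$ on the grid are $\mathcal O(|t-s|^{1/2})$. By (K), these processes are tight and their limits are continuous. Since $\kappa_0>0$ in (8), we obtain $(M^n,Q^n)\Rightarrow(M,Q)$ as processes. Equations (12) and (14) give the stated convergence.

For the Milstein scheme, $M^n=P^n=0$ and $\Lambda=0$. So (8), (12) and (14) give the convergence in $L^p$. ∎

## 7. Optimality

Let $H<1/2$ and $c(k)=\mathbb E[\beta^1_0\beta^1_{|k|}]$. Recall that $c(0)=1$ and $\sum_{k\ge1}|c(k)|=1/2$.

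In both examples $V_0=0$ and $y_0=1$. The fields are linear on $\{|y|\le2\}$ and are extended to elements of $C^\infty_b$. Near the unit sphere the flow is a linear isometry, so $K=0$ and $q(y_0)=0$.

**Example A (M, IM, FE).** Take $d=1$ and $V_1(y)=\mathrm iy$ on $\mathbb C=\mathbb R^2$. Near the unit circle, all fields in (3) are complex multiples of $y$. Hence their brackets vanish and pullback leaves them unchanged. Write $\beta=\beta^1$.

For M and IM we have $\zeta=0$, and (3) gives $L_4=\frac18\beta^4y$. Hence $M=0$ and $Q_t=3t/8$.

For FE, (3) gives
$$L_2=\tfrac12(\beta^2-1)y,\qquad L_3=\mathrm i\big(\tfrac12\beta-\tfrac13\beta^3\big)y,\qquad L_4=\big(\tfrac14\beta^2-\tfrac18\beta^4\big)y .$$
Here $\Lambda=\frac12$ and $\Gamma=\frac12\sum_{k\ge1}c(k)^2$. So $M=-W$ and $Q_t=\int_0^tW\,dW+(\Gamma-\frac18)t$. In all three cases $Q_1$ is not almost surely zero.

Now take $\varphi(y)=|y|^2$ on $\{|y|\le2\}$. Then $D\varphi(Y_1)J_1I^n_1=-2h^{2H}\sum_k\zeta_k$ is centered. By Section 6 and the uniform integrability supplied by (1),
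$$h^{1-4H}\big(\mathbb E\varphi(\hat Y_1)-\mathbb E\varphi(Y_1)\big)\to\mathbb E[2Q_1+M_1^2]=\begin{cases}3/4&\text{(M, IM)},\\ 1/4+4\Gamma&\text{(FE)}.\end{cases}$$
Both limits are positive, so (2) is optimal for these schemes.

**Example B (IM, CN, WZ).** Take $d=2$ on the quaternions, with $V_1(y)=\mathbf iy$ and $V_2(y)=\mathbf jy$. Then $\phi_t(y)=Y_ty$ near the unit sphere, and $L_2=2\mathfrak a\,\mathbf ky$, where $\mathfrak a=\frac12(\beta^{12}-\beta^{21})$ is the Lévy area.

Put $\psi_s=2Y_s^{-1}\mathbf kY_s$, so that $|\psi_s|=2$. Up to a $B$-measurable term,
$$Q_1=\int_0^1\!\!\int_0^s\psi_s\psi_v\,dW_v\,dW_s .$$
Here $W$ is a scalar Brownian motion with variance parameter $\sigma^2=\lim_NN^{-1}\mathrm{Var}\sum_{k<N}\mathfrak a_k$. Thus $\mathbb E|Q_1|^2\ge8\sigma^4$, and it remains to show that $\sigma>0$.

Take $h=1$. By Chen's identity, the area over $[2k,2k+2]$ is
$$\mathfrak a_{2k}+\mathfrak a_{2k+1}+\tfrac12x_k,\qquad x_k=\beta^1_{2k}\beta^2_{2k+1}-\beta^2_{2k}\beta^1_{2k+1}.$$
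By scaling, the sequence of these areas has the law of $(2^{2H}\mathfrak a_k)_k$. On the other hand,
$$\lim_NN^{-1}\mathrm{Var}\sum_{k<N}x_k=2\sum_{k\in\mathbb Z}\big(c(2k)^2-c(2k+1)c(2k-1)\big)\ge2\big(1-\tfrac12\big)=1 .$$
The triangle inequality in $L^2$ gives $\frac12\le(2^{2H}+\sqrt2)\sigma$. This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

Take $\alpha=1/p_0\in(1/3,H)$ close to $H$, and $\lambda>1-\alpha$ close to $1-H$.

**The flow.** We use the standard level-two stability estimate. Consider $dz=f(z)\,dB+g(z)\,dt$ with $f\in C^3_b$ and $g\in C^1_b$. If $\bar\omega=\omega_{s,t}+|t-s|^\alpha$ is small enough, the map $z_s\mapsto z_{s,t}-f(z_s)B_{s,t}$ has Lip norm at most $C\bar\omega^2$. This is the estimate of [FH, Theorem 8.5] after a time change. The drift adds only a term bounded by $C|t-s|\sup|z-\bar z|$ when two solutions $z,\bar z$ are compared, so the proof is unchanged.

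Apply this to the truncated equation for $(\phi,D\phi,(D\phi)^{-1})$. The truncation is inactive when $\bar\omega$ is small, and $[0,1]$ splits into at most $C\mathcal N$ such intervals. As in Lemma 1, we get
$$\sup_{s\le t}\|(D\phi_{s,t})^{\pm1}\|_{\rm Lip}\le C^{\mathcal N}.$$
We also get, in Lip norm and uniformly in $v\in[s,t]$,
$$\phi_{s,v}=\mathrm{id}+V_iB^i_{s,v}+\mathcal O(|t-s|^{2\alpha}),\qquad (D\phi_{s,v})^{\pm1}=\mathrm{Id}\pm DV_iB^i_{s,v}+\mathcal O(|t-s|^{2\alpha}).$$
Taylor's formula then gives three statements.

* If $U\in C^1_b$, then $\phi_t^*U$ is $\alpha$-regular in the supremum norm and $\mathcal O(1)$ in Lip norm.
* If $U\in C^2_b$, then $\phi_t^*U$ is $\alpha$-regular in Lip norm.
* If $U\in C^3_b$, then (6) holds in Lip norm with $\alpha$ in place of $H$, and $[V_i,U]\in C^2_b$.

**The local error.** By [AN, Lemmas 2.8 and 2.10], the third-order expansions of the one-step maps $\phi$ and $\Psi$ have remainder $\mathcal O(h^{4\alpha})$ in the supremum norm. These are local Taylor estimates, uniform in the starting point, and their proofs do not use that the step is dyadic. Expanding $\phi_{t_{k+1}}^{-1}$ to first order gives
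$$F_k=\phi_{t_k}^*\big(h^{2H}L_{2,k}+h^{3H}L_{3,k}+h^{1+H}L_{*,k}\big)+r_k,\qquad\|r_k\|_\infty=\mathcal O(h^{4\alpha}).$$
The deterministic fields in $L_2$, $L_3$ and $L_*$ belong to $C^3_b$, $C^2_b$ and $C^1_b$ respectively.

Replace $r_k$ by the constant function $r_k(Z_{t_k})$. This does not change $Z$. Let $A_{s,t}$ be the sum of the modified $F_k$ over $[s,t)$. By Lemma 5 and the triangle inequality, its four parts satisfy the following bounds.

* The $L_2$ part is $\mathcal O(\varepsilon|t-s|^{1/2})$ in Lip norm. Its value at $y_0$ is $I^n_{s,t}$.
* The $L_3$ part is $\mathcal O(h^{3H-\lambda}|t-s|^\lambda)$ in Lip norm.
* The $L_*$ part is $\mathcal O(h^{1+H-\lambda}|t-s|^\lambda)$ in the supremum norm and $\mathcal O(h^H|t-s|)$ in Lip norm.
* The constant part is $\mathcal O(h^{4\alpha-1}|t-s|)$.

**Conclusion.** Fix a small $\kappa>0$. For $\alpha$ and $\lambda$ close enough to $H$ and $1-H$, we have $\|A_{s,t}\|_{\rm Lip}=\mathcal O(\varepsilon|t-s|^{1/2})$. By (K), we also have $\max|A_{0,\cdot}(y_0)-I^n|=\mathcal O(h^{4H-1-\kappa})$.

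Apply (K) and the first part of Lemma 6 with $\nu=\kappa/4$ and $\gamma=\frac12+\nu$. Then $\mu^2=\mathcal O(\varepsilon^2h^{-\kappa})$. The event $\{\mu>c\}$ is negligible as in Section 4.4. Hence
$$\max|Z-y_0-I^n|=\mathcal O(h^{4H-1-\kappa}).$$
Since $|\hat Y_t-Y_t-J_t(Z_t-y_0)|\le C^{\mathcal N}|Z_t-y_0|^2$ on the grid, the same bound holds for $\max_k|R^n_{t_k}|$.

Between grid points, (13) adds $\mathcal O(h^{-\kappa/2}(h^{2\alpha}+h^\alpha\varepsilon))$. This is $\mathcal O(h^{4H-1-\kappa})$ for $\alpha$ close to $H$.

Since $\kappa$ is arbitrary, the stated convergence holds in every $L^p$. Almost sure convergence follows from Markov's inequality and the Borel–Cantelli lemma. ∎
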